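# Stable bright, stable dark and pulsing solitons in a semiconductor microresonator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the field–carrier equations of a passive semiconductor resonator with mixed absorptive/defocusing nonlinearity have exponentially stable bright and dark localized states in two transverse dimensions, for any carrier lifetime. In a weak Gaussian bump of the illumination the bright state is trapped and the dark one is unstable to displacement. We also prove that pulsing solitons exist, without thermal effects. Neither the detuning nor the bistability parameter has to be large.

PACS 42.65.Sf; 42.65.Tg

Spatial solitons in broad semiconductor resonators were predicted from simulations [1,2]. Taranenko, Ganne, Kuszelewicz and Weiss [3] observed bright and dark ones in a passive quantum-well sample. Their bright solitons stayed in place, while the dark ones moved and pulsed. Later work achieved external control of solitons [4] and mapped their stability numerically [5].

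Rigorous results concern simpler equations. Stable pulses are known for one-dimensional Kerr resonators [6]. For the planar Swift–Hohenberg equation, small radial spots have been constructed [7], and stable localized patterns have been obtained by computer-assisted proofs [8,9]. Equations of this type were derived formally for resonators near nascent bistability [10,11], and oscillating localized states were found numerically in a nonvariational version [12]. We know of no published proof that the field–carrier equations have a stable or a pulsing two-dimensional soliton. In this letter we give both.

The resonator is described by the standard mean-field model [1,5] for the field $E$ and the carrier density $N$:

$$
\begin{aligned}
\partial_tE&=Y-[1+i\theta+C(1+i\alpha)(1-N)]E+i\Delta E,\\
\partial_tN&=\gamma\,[-N+|E|^2(1-N)+d\Delta N],\qquad x\in\mathbb R^2 .
\end{aligned}\tag{1}
$$

Here $Y$ is the holding field, $\theta$ the detuning, $C>0$ the bistability parameter, $\gamma>0$ the carrier decay rate and $d>0$ the squared diffusion length. The nonlinearity is absorptive/defocusing for $\alpha<0$.

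A *localized state* differs from a plane wave by a function in $H^2(\mathbb R^2)$. A stationary one is *stable* if every solution starting close to it in $H^2$ converges exponentially to a nearby shifted or rotated copy. Put $\alpha_2=-(4\sqrt3+\sqrt{15})/3\approx-3.60$.

**Theorem.**

1) For every $\gamma>0$ and every $\alpha\in[\alpha_2,-\sqrt3]$, there is a nonempty open set of $(Y,\theta,C,d)$ on which (1) has a stable, radially symmetric bright soliton.

2) For every $\gamma>0$ and every sufficiently small $\alpha<0$, there is a nonempty open set of $(Y,\theta,C,d)$ on which (1) has a stable dark localized state. On another such set it has a stable bright state whose leading-order profile is the negative of the dark one.

3) Parameters in 2) can be chosen so that, when a suitable weak and wide Gaussian bump is added to $Y$, the centred bright state remains stable, while the centred dark state has two unstable displacement modes.

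4) For every prescribed $\gamma d>0$, there are parameters with $\alpha<\alpha_2$ at which (1) has a radially symmetric, time-periodic, nonstationary bright soliton. These solutions branch off where a stationary soliton loses stability.

Parts 1) and 4) use no numerical input. Parts 2) and 3) use one computer-assisted theorem from [8], stated below.

We begin with the choice of working point. Let $E_0$ be a plane wave of intensity $I$, and set

$$
s=\frac I{1+I},\quad \ell^2=\frac d{1+I},\quad \gamma_1=\gamma(1+I),\quad \beta=\frac{C(1+i\alpha)}{1+I},
$$
$$
\Gamma=1+i\theta+\beta,\qquad Z=\frac\beta\Gamma,\qquad G=\frac{i}{\ell^2\Gamma}.
$$

Write $E=E_0(1+w)$ and $1-N=(1+m)/(1+I)$, and measure $x$ in units of $\ell$. Then (1) becomes

$$
\begin{aligned}
\Gamma^{-1}\partial_tw&=-(1-G\Delta)w-Zm(1+w),\\
\gamma_1^{-1}\partial_tm&=\Delta m-m-s(1+m)(|1+w|^2-1).
\end{aligned}\tag{2}
$$

Conversely, $(Z,G,s)$ determines admissible parameters whenever $0<s<1$, $\mathrm{Re}(iZ/G)>0$ and $\ell^2:=\mathrm{Re}[i(1-Z)/G]>0$. In particular $\alpha=\tan\arg(iZ/G)$.

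For $-\pi/6<\zeta\le0$ and $0<\omega\le\pi/6$, define a *critical point* by

$$
I=4\cos^2\zeta-1,\qquad Z=\frac{2\cos\zeta}{I}e^{i\zeta},\qquad G=i\,\frac{\cos\zeta}{\sin\omega}\,e^{i(\omega-\zeta)}.\tag{3}
$$

Here $\arg\Gamma=\zeta-\omega$ and $\arg\beta=\chi:=2\zeta-\omega\in(-\pi/2,0)$, so $\alpha=\tan\chi<0$. The point is admissible because $|Z|<1$ and $\cos\chi\le\cos(\zeta-\omega)$. With $\xi=\mathrm{Re}\,Z$ we have

$$
2s\xi=1,\qquad 2\xi-1=1/I,\qquad |Z|^2=2\xi/I,\qquad \mathrm{Re}(ZG)=-\xi.\tag{4}
$$

Two coefficients will be needed:

$$
a=|G|^2+2\,\mathrm{Re}\,G=\frac{\cos\zeta\cos(2\omega-\zeta)}{\sin^2\omega}>0,\qquad h=1+I+2\,\mathrm{Re}\,G.\tag{5}
$$

Perturbations of the plane wave with growth rate $\lambda$ and squared wave number $K$ obey $D(\lambda,K)=0$, where

$$
D=\frac\lambda{\gamma_1}+1+K-s\left[\frac{Z}{1+GK+\lambda/\Gamma}+\frac{\bar Z}{1+\bar GK+\lambda/\bar\Gamma}\right].
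$$

At $\lambda=0$,

$$
|1+GK|^2D(0,K)=c_0+c_1K+(|G|^2+2\,\mathrm{Re}\,G)K^2+|G|^2K^3,
$$

with $c_0=1-2s\xi$ and $c_1=1+2\,\mathrm{Re}\,G-2s\,\mathrm{Re}(Z\bar G)$. Let also $c_2=s(|Z|^2+2\xi-4\xi^2)$. By (4), all three $c_j$ vanish at a critical point.

The critical plane wave has no growing mode, whatever $\gamma$. To see this, put $\Gamma_1=\mathrm{Re}\,\Gamma$, $\Omega=\mathrm{Im}\,\Gamma+K/\ell^2$ and $B=\Gamma_1+\gamma_1(1+K)$. Then $\gamma_1[(\lambda+\Gamma_1)^2+\Omega^2]D$ is a cubic $\lambda^3+A_2\lambda^2+A_1\lambda+A_0$. It has $A_2>0$ and $A_0\ge0$, with $A_0=0$ only at $K=0$. Since $\gamma_1<B$,

$$
\begin{aligned}
A_2A_1-A_0&=2\Gamma_1(B^2+\Omega^2)-2s\gamma_1(B\,\mathrm{Re}\,\beta-\Omega\,\mathrm{Im}\,\beta)\\
&\ge[2\Gamma_1-s(|\beta|+\mathrm{Re}\,\beta)](B^2+\Omega^2).
\end{aligned}
$$

As $s|\beta|=|\Gamma|/(2\cos\zeta)$, the last square bracket equals $|\Gamma|(\cos\chi+2\cos\omega-1)/(2\cos\zeta)$, which is positive. By the Routh–Hurwitz criterion, the only zero of $D$ with $\mathrm{Re}\,\lambda\ge0$ is $\lambda=K=0$, and $\tau:=\partial_\lambda D(0,0)>0$.

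Near the origin $D=\tau\lambda+aK^2+O(|\lambda|^2+|\lambda|K+K^3)$, and at infinity $D=\lambda/\gamma_1+K+O(1)$. Therefore

$$
|D(\lambda,K)|\ge c\left(|\lambda|+\frac{K^2}{1+K}\right)\qquad(\mathrm{Re}\,\lambda\ge0).\tag{6}
$$

We now leave the critical point, keeping $\arg Z$ and $\arg G$, and hence $\alpha$, fixed. The Jacobian of $(c_0,c_2,c_1)$ with respect to $(s|Z|,|Z|,|G|)$ is triangular with nonzero diagonal. For given real $q_j$ and small $\varepsilon$ we may therefore impose

$$
c_0=\varepsilon^4q_0,\qquad c_1=\varepsilon^2q_1,\qquad c_2=-\varepsilon^2q_2/I .
$$

This moves the parameters by $O(\varepsilon^2)$. Put $m=-I\varepsilon^2u(X)$ with $X=\varepsilon x$; from now on $\Delta$ acts on $X$. We also allow a holding field $Y[1+\frac12(1+I)\varepsilon^6y(X)]$, where $y$ is zero or a Gaussian. The limiting equation, in the time $t'=\varepsilon^4t$, is

$$
\begin{aligned}
\tau\partial_{t'}u&=-a\Delta^2u+q_1\Delta u-q_0u+\mathcal N_0(u),\\
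\mathcal N_0(u)&=q_2u^2-u\Delta u-h\Delta(u^2)-u^3+y .
\end{aligned}\tag{7}
$$

Its form is that of [11]. The next lemma makes the reduction rigorous for stationary states and their spectra.

**Lemma 1.** *Let $u_0\in H^4$ be a stationary solution of (7) that is radial, or even in both coordinates. Let $\mathcal A$ be the linearization of the right-hand side at $u_0$, and assume it is invertible in that symmetry class. Suppose $0<\tau\delta<\min_{K\ge0}(aK^2+q_1K+q_0)$, and that $\mathcal A/\tau$ has no spectrum on $\mathrm{Re}\,\Lambda=-\delta$.*

*Then for small $\varepsilon$, Eq. (1) has a stationary localized state of the same symmetry, with*

$$
|E|^2/|E_0|^2=1+(1+I)\varepsilon^2[u_0(X)+o(1)]\quad\text{uniformly.}\tag{8}
$$

*The spectrum of its linearization $\mathcal L$ in $\mathrm{Re}\,\lambda\ge-\delta\varepsilon^4$ consists of eigenvalues $\varepsilon^4\Lambda$. The $\Lambda$ converge, with algebraic multiplicities, to the eigenvalues of $\mathcal A/\tau$ in $\mathrm{Re}\,\Lambda>-\delta$. Away from them the resolvent is bounded on $H^2$ in this half-plane. The conclusions hold in each symmetry sector, and uniformly over compact families of data.*

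*Proof.* We first treat the linear part. Let

$$
p_\varepsilon(\Lambda)=\varepsilon^{-4}D(\varepsilon^4\Lambda,\varepsilon^2K),\qquad p_0(\Lambda)=\tau\Lambda+aK^2+q_1K+q_0,
$$

regarded as Fourier multipliers with $K=-\Delta$. For $\mathrm{Re}\,\Lambda\ge-\delta$ and small $\varepsilon$,

$$
|p_\varepsilon|\ge c\left(1+|\Lambda|+\frac{K^2}{1+\varepsilon^2K}\right).\tag{9}
$$

For bounded $(\Lambda,K)$ this follows from $p_\varepsilon\to p_0\ne0$. For large $\varepsilon^4|\Lambda|+\varepsilon^2K$ it follows from the behaviour of $D$ at infinity. In between it follows from (6), because the change of parameters and a shift of $\Lambda$ by at most $\delta$ alter $p_\varepsilon$ only by $O(1+K+\varepsilon^2|\Lambda|)$.

Define $\|f\|_\varepsilon=\|f\|_{L^2}+\varepsilon^2\|f\|_{H^2}$. By (9), uniformly in $\Lambda$,

$$
\|p_\varepsilon^{-1}f\|_{H^4}\lesssim\|f\|_\varepsilon,\qquad \|p_\varepsilon^{-1}-p_0^{-1}\|_{H^2\to H^4}\to0.\tag{10}
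$$

For the second statement, note that $(1+K)/|p_\varepsilon|\lesssim(|\Lambda|+K)^{-1/2}+\varepsilon^2$, and use locally uniform convergence.

Next we eliminate the field. Let $\rho=(1-\varepsilon^2G\Delta)^{-1}=1+\varepsilon^2G\rho\Delta$. Since $\mathrm{Im}\,G>0$, we have $\|\rho f\|_\varepsilon\lesssim\|f\|_{L^2}$. Also $\|fg\|_\varepsilon\lesssim\|f\|_{H^2}\|g\|_\varepsilon$. The stationary field equation is

$$
w=-Z\rho m+w_N,\qquad w_N=-Z\rho(mw)+\tfrac12(1+I)\varepsilon^6\rho y .
$$

For $u$ in a bounded subset of $H^4$, contraction gives a solution $w=O(\varepsilon^2)$ in $H^4$, and $w=-Zm+O(\varepsilon^4)$ in $H^2$. Iterating the identity for $\rho$ gives, in the norm $\|\cdot\|_\varepsilon$,

$$
\begin{aligned}
w&=-Zm+Z^2m^2-\varepsilon^2ZG\Delta m+O(\varepsilon^6),\\
w_N&=Z^2m^2-Z^3m^3+\varepsilon^2Z^2G[m\Delta m+\Delta(m^2)]+\tfrac12(1+I)\varepsilon^6y+O(\varepsilon^8).
\end{aligned}
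$$

The carrier equation reads $D(0,-\varepsilon^2\Delta)m=-sW$, where $W=2\,\mathrm{Re}\,w_N+|w|^2+m(2\,\mathrm{Re}\,w+|w|^2)$. Substitution yields

$$
\begin{aligned}
W={}&(4\xi^2-2\xi-|Z|^2)m^2+(4\xi|Z|^2-8\xi^3+4\xi^2-|Z|^2)m^3\\
&+2\varepsilon^2(2\xi-1)\,\mathrm{Re}(ZG)\,m\Delta m+2\varepsilon^2\,\mathrm{Re}(Z^2G)\,\Delta(m^2)\\
&+(1+I)\varepsilon^6y+O(\varepsilon^8).
\end{aligned}
$$

Using (4) and $Z^2=2\xi Z-|Z|^2$, we obtain

$$
-sW=c_2m^2-I^{-2}m^3+\varepsilon^2I^{-1}[m\Delta m+h\Delta(m^2)]-I\varepsilon^6y+O(\varepsilon^8).
$$

The stationary problem is thus $u=p_\varepsilon(0)^{-1}\mathcal N_\varepsilon(u)$, with $\|\mathcal N_\varepsilon(u)-\mathcal N_0(u)\|_\varepsilon=O(\varepsilon^2)$. All maps extend holomorphically in $u$ when $\bar w$ is treated as a separate unknown, so the same estimate holds for derivatives.

By (10) this fixed-point problem converges in $C^1$ on $H^4$ to that of (7). The implicit function theorem gives solutions $u_\varepsilon\to u_0$, and (8) follows. The solutions are smooth and decay exponentially, since they solve an elliptic system whose symbol at infinity is invertible.

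For the spectrum, let $e=1+w$ and $R_\lambda=(1+\lambda/\Gamma-\varepsilon^2G\Delta+Zm)^{-1}$. Let $\bar R_\lambda$ be the same operator with conjugate coefficients. Both are uniformly bounded on $H^2$ and $H^4$ for $\mathrm{Re}\,\lambda\ge-\Gamma_1/2$. Eliminating the field from $\lambda-\mathcal L$, with $\lambda=\varepsilon^4\Lambda$, leaves the Schur complement

$$
\frac\lambda{\gamma_1}+1-\varepsilon^2\Delta+s(|e|^2-1)-s(1+m)[Z\bar eR_\lambda e+\bar Ze\bar R_\lambda\bar e]=:\varepsilon^4[p_\varepsilon(\Lambda)-V_\varepsilon(\Lambda)].
$$

The operator $\varepsilon^4V_\varepsilon$ is analytic in $\lambda$ and is $O(\varepsilon^2)$ on $H^4$ throughout that half-plane. Cauchy's estimate gives $V_\varepsilon(\Lambda)-V_\varepsilon(0)=O(\varepsilon^2|\Lambda|)$. Moreover $V_\varepsilon(0)=\mathcal N_\varepsilon'(u_\varepsilon)$. Hence, by (9) and (10),

$$
1-p_\varepsilon^{-1}V_\varepsilon\ \longrightarrow\ 1-p_0^{-1}\mathcal N_0'(u_0)=p_0^{-1}(\tau\Lambda-\mathcal A)
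$$

in operator norm on $H^4$, uniformly for $\mathrm{Re}\,\Lambda\ge-\delta$. The limit is the identity minus a compact operator, and it tends to the identity as $|\Lambda|\to\infty$. This gives the resolvent bound. The operator Rouché theorem [13] gives the multiplicities. ∎

**Corollary.** *Suppose the spectrum of $\mathcal A$ lies strictly in the left half-plane, apart from a semisimple zero eigenvalue whose eigenspace is generated by the Euclidean symmetries. Then the state of Lemma 1 is stable. It persists as a stable state under small changes of the parameters of (1).*

*Proof.* The symmetries keep all the small eigenvalues of $\mathcal L$ exactly at zero. By the Gearhart–Prüss theorem [14], $e^{t\mathcal L}$ decays exponentially on the complementary spectral subspace.

Write a nearby solution as a symmetry copy with small group parameter $g$, plus a remainder $v$ in that subspace. The nonlinearity is polynomial on the algebra $H^2$, and all the copies are equilibria. Hence

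$$
|\dot g|+\|\dot v-\mathcal Lv\|\lesssim(|g|+\|v\|)\|v\| .
$$

Duhamel's formula and Gronwall's inequality give exponential decay of $v$ and convergence of $g$.

At fixed $\varepsilon$, the state persists by the implicit function theorem. Its resolvent depends continuously on the parameters for bounded $\lambda$, and is uniformly bounded for large $\lambda$ by the Schur complement above. ∎

We turn to the bright soliton. For $\omega=\pi/6$, Eqs. (3) and (5) give $|G|^2=1+I$, and so

$$
h=a=1+\frac{\sqrt3+\alpha}{\sqrt{1+\alpha^2}}.
$$

Put $\kappa=1/a$. As $\alpha$ decreases from $-1/\sqrt3$ to $-\infty$, $\kappa$ increases from $1/2$ to $\infty$. The interval $1\le\kappa\le2$ corresponds to $\alpha_2\le\alpha\le-\sqrt3$. For example, the critical point at $\alpha=-\sqrt3$ is

$$
C=2+\sqrt3,\qquad\theta=\sqrt3-2,\qquad d=(1+\sqrt3)/4,\qquad I=1+\sqrt3 .
$$

Take $y=0$, $q_0=ab$, $q_1=a(1+b)$ and $q_2=1+ab$, with $b>0$. Then (7) factorizes:

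$$
\tau\partial_{t'}u=-a\,(\Delta-b+\kappa u)(\Delta u-u+u^2).\tag{11}
$$

The positive, radially decreasing solution $Q$ of $\Delta Q-Q+Q^2=0$ is therefore an exact soliton of (11). It is bright by (8). The stabilization of a saddle point by a second elliptic factor is familiar from the functionalized Cahn–Hilliard energy [15]. Here the two factors arise from diffraction and carrier diffusion, and the flow is in general not variational.

The linearization is $\mathcal A=-aML$, where

$$
L=-\Delta+1-2Q,\qquad M=-\Delta+b-\kappa Q .
$$

It is known [16] that $L$ has exactly one negative eigenvalue, with radial eigenfunction, and that its kernel is spanned by $\partial_1Q$ and $\partial_2Q$. Thus $L$ is invertible on radial functions, and

($*$) there is no two-dimensional space of radial $H^1$ functions on which $\langle Lf,f\rangle\le0$.

Let $-b_\kappa<0$ be the lowest eigenvalue of $-\Delta-\kappa Q$, and let $\varphi=\varphi_\kappa>0$ be its normalized eigenfunction. Put

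$$
\psi=L^{-1}\varphi,\qquad F(\kappa)=\langle\psi,\varphi\rangle .
$$

The function $F$ is real analytic. It plays the role of the Vakhitov–Kolokolov slope (cf. [16]). By ($*$),

$$
F\le0\quad\Longrightarrow\quad\langle Lf,f\rangle\ge0\ \text{ for all radial } f\perp\varphi,\tag{12}
$$

since otherwise $\psi$ and $f$ would span a forbidden space.

**Lemma 2.** *$F<0$ for $1\le\kappa\le2$, and $F>0$ for large $\kappa$.*

*Proof.* For $\kappa<\kappa'$, the Wronskian $r(\varphi_{\kappa'}'\varphi_\kappa-\varphi_{\kappa'}\varphi_\kappa')$ vanishes at $r=0$ and at $r=\infty$. Its derivative is

$$
r\,[\,b_{\kappa'}-b_\kappa-(\kappa'-\kappa)Q\,]\,\varphi_\kappa\varphi_{\kappa'},
$$

and the bracket is increasing. The Wronskian is therefore negative, and $\varphi_{\kappa'}/\varphi_\kappa$ decreases. The same argument applied to $r\varphi'$ shows that $\varphi$ decreases.

Now $\varphi_1\propto Q$, and $\varphi_2$ is the ground state of $L$. So for $1\le\kappa\le2$, the ratio $\varphi/Q$ is nonincreasing and $\varphi/\varphi_2$ is nondecreasing.

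We claim that $\psi(0)<0$. Let $z(r)$ be a decaying solution of $Lz=0$ on $r>0$, positive for large $r$. It has at most one zero, since otherwise two nodal pieces would violate ($*$). As $r\to0$, $z\sim-c_*\ln r$ with $c_*\ne0$, because $L$ has no radial kernel. Green's identity gives

$$
\int_0^\infty(Lf)\,z\,r\,dr=c_*f(0).
$$

Take $f=\varphi_2$, whose eigenvalue is negative. This excludes $z>0$ everywhere. Hence $z$ changes sign once, at some $r_0$, so $c_*<0$ and $\int\varphi_2z\,r\,dr>0$. Taking $f=\psi$ then gives

$$
c_*\psi(0)=\int\varphi z\,r\,dr\ \ge\ \frac{\varphi(r_0)}{\varphi_2(r_0)}\int\varphi_2z\,r\,dr>0,
$$

which proves the claim.

The restriction of $\psi$ to any component of $\{\psi<0\}$ has a negative quadratic form, because $L\psi=\varphi>0$. By ($*$) there is only one such component. Thus $\psi<0$ on $[0,r_1)$ and $\psi\ge0$ beyond $r_1$. If $r_1=\infty$, then $F<0$.

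Otherwise $F\le[\varphi(r_1)/Q(r_1)]\langle\psi,Q\rangle$. Using $L(Q+\frac12X\cdot\nabla Q)=-Q$ and integrating by parts in two dimensions,

$$
\langle\psi,Q\rangle=-\langle\varphi,\,Q+\tfrac12X\cdot\nabla Q\rangle=\tfrac12\int Q\,X\cdot\nabla\varphi<0 .
$$

This proves the first assertion.

For the second, recall that points have zero capacity in the plane. There is therefore a smooth, compactly supported radial $f$ that vanishes on some disc $r<2r_2$ and has $\langle Lf,f\rangle<0$. Fix a smooth radial $f_1\ge0$, not identically zero, supported in $r<r_2$.

By the variational principle $b_\kappa/\kappa\to Q(0)$. Hence $b_\kappa-\kappa Q\ge c\kappa$ on $r\ge r_2$ for large $\kappa$, and the maximum principle gives

$$
\varphi(r)\le\varphi(r_2)\,e^{-\sqrt{c\kappa}\,(r-r_2)}\qquad(r\ge r_2).
$$

Since $\varphi\ge\varphi(r_2)$ for $r\le r_2$, the ratio $k=\langle f,\varphi\rangle/\langle f_1,\varphi\rangle$ tends to zero. For large $\kappa$, the function $f-kf_1$ is thus orthogonal to $\varphi$ and has a negative form. By (12), $F>0$. ∎

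*Proof of 1).* Put $b=b_\kappa-\eta$. First let $\eta=0$, and suppose $F\le0$. Then $M=M_0\ge0$, with kernel spanned by $\varphi$. The operator $ML$ is sectorial, with essential spectrum $[b,\infty)$.

If $MLf=\mu f$ with $\mu\ne0$, then $f\perp\varphi$ and

$$
\mu\langle M_0^{-1}f,f\rangle=\langle Lf,f\rangle .
$$

The right-hand side is nonnegative, by (12) and because $L\ge0$ on the nonradial sector. Hence $\mu>0$, and the nonzero spectrum lies in some interval $[\delta_0,\infty)$ with $\delta_0>0$.

On the nonradial sector, $M>0$ for small $\eta$. There the zero eigenvalue is exactly double, with eigenfunctions $\partial_iQ$. A Jordan chain would require $\langle M^{-1}\partial_iQ,\partial_iQ\rangle=0$, which is impossible.

On the radial sector, set $\tilde f=Lf$, so that $(M_0-\eta)\tilde f=\mu L^{-1}\tilde f$. Let $\Pi$ be the projection onto $\varphi^\perp$. Eliminating $\Pi\tilde f$ shows that the small eigenvalues are, with multiplicity, the roots of

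$$
\eta+\mu F+\mu^2J=0,\qquad J=\langle(M_0-\eta-\mu\Pi L^{-1}\Pi)^{-1}\Pi\psi,\,\Pi\psi\rangle.\tag{13}
$$

For $1\le\kappa\le2$, Lemma 2 gives a single root $\mu=-\eta/F+O(\eta^2)$, which is positive for small $\eta>0$. The remaining spectrum stays in $\mathrm{Re}\,\mu\ge\delta_0/2$. Lemma 1 and the Corollary now apply. ∎

For dark states we use the following computer-assisted result of Cadiot ([8], Sec. 5.1). It concerns a hexagonal patch of spots constructed with Lessard and Nave. After normalizing the coefficients, it says that for certain $\mu_0,\nu>0$ the equation

$$
(1+\Delta)^2u+\mu_0u-\nu u^2+u^3=0\tag{14}
$$

has a nonzero solution $u_*\in H^4(\mathbb R^2)$, even in both coordinates. The operator $(1+\Delta)^2+\mu_0-2\nu u_*+3u_*^2$ is nonnegative, and its kernel is generated by translations and rotations of $u_*$.

This solution decays exponentially and has positive integral. Indeed, multiplying (14) by $u_*$ gives $0<\int u_*^4<\nu\int u_*^3$. The Cauchy–Schwarz inequality then gives $\int u_*^3<\nu\int u_*^2$. Integrating (14),

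$$
(1+\mu_0)\int u_*=\nu\int u_*^2-\int u_*^3>0.\tag{15}
$$

By (8), the profile $u_*$ describes an excess of light and $-u_*$ a deficit.

*Proof of 2).* Take $\zeta=0$. The critical point is

$$
C=8,\qquad\theta=\alpha,\qquad I=3,\qquad d=\frac{4|\alpha|}{3(1+\alpha^2)},
$$

and $a=\alpha^{-2}-1$, $h=2$. Choose $q_0=1+\mu_0$, $q_1=-2\sqrt a$ and $q_2=\pm\nu$, and measure $X$ in units of $a^{1/4}$. Then (7) reads

$$
\tau\partial_{t'}u=-(1+\Delta)^2u-\mu_0u\pm\nu u^2-u^3+y-a^{-1/2}[u\Delta u+2\Delta(u^2)].\tag{16}
$$

For $y=0$ and $a=\infty$, the functions $\pm u_*$ are stationary solutions with the same linearization. That linearization is invertible on functions even in both coordinates, because each symmetry mode is odd in at least one coordinate.

The last term of (16) is a small perturbation of lower order. Both solutions therefore persist for small $|\alpha|$. Their zero eigenvalues are fixed by symmetry, and their spectral gaps persist. Lemma 1 and the Corollary complete the proof. ∎

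Solitons are known to drift in gradients of the holding field [5]. Inequality (15) decides the direction here.

*Proof of 3).* In (16), put $a=\infty$ and $y=\sigma e^{-|X|^2/R^2}$. The even solutions $u=\pm u_*$ continue to solutions $u_\sigma$, whose linearizations $\mathcal A_\sigma$ are self-adjoint. Differentiating the equation gives $\mathcal A_\sigma\partial_iu_\sigma=-\partial_iy$.

Consider the sector of functions odd in $X_i$ and even in the other coordinate. Pairing the last identity with the perturbed eigenfunction shows that the simple zero eigenvalue of this sector moves to

$$
\frac{\sigma}{\|\partial_iu\|^2}\int u\,\partial_i^2e^{-|X|^2/R^2}+o(\sigma).
$$

As $R\to\infty$, $R^2$ times this integral tends to $-2\int u$. Fix $R$ large and then $\sigma>0$ small. By (15), both displacement eigenvalues are negative for the bright state and positive for the dark state. The rotational eigenvalue stays at zero, and the rest of the spectrum stays negative.

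These properties persist for small $|\alpha|$. Lemma 1 transfers them to (1), and the Corollary applies to the bright state. ∎

Pulsing appears when the defocusing is increased along the family (11).

*Proof of 4).* Let $\kappa_*=\inf\{\kappa>2:F(\kappa)>0\}$. By Lemma 2 and analyticity, $2<\kappa_*<\infty$, and $F$ changes sign at $\kappa_*$ from negative to positive.

At $\kappa=\kappa_*$ and $\eta=\mu=0$ we have $\Pi\psi=\psi\neq0$, so $J>0$. By the Weierstrass preparation theorem, the left-hand side of (13) is locally a positive factor times

$$
\mu^2-\Sigma(\kappa,\eta)\,\mu+P(\kappa,\eta).
$$

Setting $\mu=0$ shows that $P$ has the sign of $\eta$. Setting $\eta=0$ shows that $\Sigma(\kappa,0)$ has the sign of $-F$.

Fix $\kappa_-<\kappa_*<\kappa_+$ close to $\kappa_*$, and then a small $\eta>0$. Then $P>0$ on $[\kappa_-,\kappa_+]$, and $\Sigma(\kappa_-,\eta)>0>\Sigma(\kappa_+,\eta)$. The rest of the spectrum is as in the proof of 1), which required only $F(\kappa_*)\le0$.

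Apply Lemma 1 along this interval, choosing $\gamma$ so that $\gamma d$ has the prescribed value. For fixed small $\varepsilon$, the soliton of (1) has two critical radial eigenvalues. Their product is positive. Their sum is analytic in $\kappa$, negative at $\kappa_-$ and positive at $\kappa_+$.

The sum therefore changes sign from negative to positive at an isolated zero $\kappa_H>2$. There the pair is purely imaginary and nonzero. The soliton is stable just below $\kappa_H$ and unstable just above it.

Since $\gamma d$ is fixed, the derivative terms of (1) do not depend on $\kappa$. For radial deviations from the soliton, (1) is thus a semilinear equation with a fixed generator and a smooth parameter-dependent nonlinearity. By Lemma 1 and [14], the semigroup at $\kappa_H$ decays exponentially on the complement of the critical pair. The centre manifold theorem [17] gives a smooth family of planar vector fields with a focus at the origin, with eigenvalues $\lambda_r(\kappa)\pm i\lambda_i(\kappa)$.

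The return map of this focus multiplies a small amplitude $A$ by a factor that is continuous in $(A,\kappa)$ and equals $e^{2\pi\lambda_r/\lambda_i}$ at $A=0$. Because $\lambda_r$ changes sign at $\kappa_H$, the intermediate value theorem gives, for every small $A>0$, a value of $\kappa$ near $\kappa_H$ at which this factor equals one. The corresponding closed orbits are the required pulsing solitons. Finally, $\kappa>2$ means $\alpha<\alpha_2$. ∎

In conclusion, stable bright and dark localized states of the kind reported in [3] exist as exact solutions of the two-dimensional field–carrier model, for arbitrary carrier lifetime. An intensity maximum of the holding beam suffices to make the dark state less stable than the bright one, and pulsing requires no heating.

The results have three limits:

- The states have low contrast and lie near nascent bistability, so they do not describe the measured profiles quantitatively.
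- The dark state is a cluster of spots. A single dark spot would follow by the same proof from a radial solution of (14) with the stated spectral property.
- The pulsing solitons are bright, unlike those observed in [3], and we have not determined whether the periodic orbits are attracting.
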